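\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\RW}{\mathrm{FJRW}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
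\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}.\ }

\begin{document}
\title{LG/CY correspondence:\\ the chiral ring isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiodo and Ruan identified, as bigraded vector spaces, the orbifold cohomology of a diagonal quotient of a weighted Calabi--Yau hypersurface and the state space of its Landau--Ginzburg model. We prove that the identification can be made \emph{multiplicative} for the B-model products, and we allow any finite group of linear symmetries. For diagonal subgroups of $SL_N$ we also show that the polyvector cohomology of every projective crepant resolution is isomorphic, as a bigraded algebra, to the orbifold Jacobian ring.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a quasihomogeneous polynomial on $V=\CC^N$, $N\ge 3$, with an isolated critical point and with charges adding up to $1$. It defines a Calabi--Yau hypersurface $X_W$ of dimension $n=N-2$ in a weighted projective stack. Let $G$ be a finite group of symmetries containing the grading element $J$, and set $\wt G=G/\langle J\rangle$. For diagonal $G$, the main theorem of Chiodo and Ruan \cite{CR} is an isomorphism of vector spaces
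\begin{equation}\label{eq:CR}
H^{p,q}_{\CR}([X_W/\wt G];\CC)\cong H^{p,q}_{\RW}(W,G;\CC)
\end{equation}
between Chen--Ruan cohomology and the state space of Fan, Jarvis and Ruan \cite{FJR}. If $G\subset SL(V)$, the left side can be replaced by the cohomology of a crepant resolution. Chiodo and Nagel \cite{CN} extended \eqref{eq:CR} to complete intersections, and Mukai \cite{Mu} studied the Hodge numbers for nonabelian groups. These results do not involve products.

\smallskip
\noindent\textbf{The two products.}
The A-model products, those of Chen--Ruan and of FJRW theory, belong to different points of the K\"ahler moduli space. In general no isomorphism \eqref{eq:CR} respects them (Example \ref{exa:A}). The B-model product, or Yukawa product, is expected to be the same in every phase. On a Calabi--Yau manifold $Z$ it is the wedge product on
$$\textstyle\bigoplus_{p,q}H^q(Z,\wedge^pT_Z)\cong\bigoplus_{p,q}H^{n-p,q}(Z).$$
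On an orbifold, and on the Landau--Ginzburg (LG) side, it comes from the Hochschild cup product. We call the resulting bigraded algebras \emph{chiral rings}. The LG chiral ring is also known as the orbifold Jacobian ring. For $G\subset SL(V)$ the chiral ring is the state space itself, with $p$ replaced by $n-p$. For other groups the state space is a module over the chiral ring.

\smallskip
\noindent\textbf{The multiplicative LG/CY correspondence.}
Our main result, Theorem \ref{thm:main}, compares the two sides before $\wt G$-invariants are taken. It has the following consequence.

\smallskip
\noindent\textbf{Corollary \ref{cor:main}.}
\emph{For every finite group $G\ni J$ of linear symmetries of $W$ respecting the weights, the chiral rings of $[X_W/\wt G]$ and of $(W,G)$ are isomorphic as bigraded algebras, and \eqref{eq:CR} can be chosen to be an isomorphism of modules over them. If $G\subset SL(V)$, it can be chosen to be an isomorphism of bigraded Frobenius algebras.}

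\smallskip
The statement of \cite{CR} on resolutions also has a multiplicative form.

\smallskip
\noindent\textbf{Theorem \ref{thm:res}.}
\emph{If $G\subset SL(V)$ is diagonal and $Z$ is a projective crepant resolution of $X_W/\wt G$, then $\bigoplus_{p,q}H^q(Z,\wedge^pT_Z)$ is isomorphic, as a bigraded algebra, to the chiral ring of $(W,G)$.}

\smallskip
The dimension is arbitrary, $W$ need not be invertible, and the ambient space need not be Gorenstein.

The comparison of the untwisted Jacobian ring with the Yukawa product is due to Carlson and Griffiths \cite{CG}. Mavlyutov \cite{Ma} computed a subring containing $H^1(T)$ for semiample toric hypersurfaces. The equivalences of Orlov \cite{Or} and Kawamata \cite{Ka} give isomorphisms of Hochschild cohomology rings (see \cite{BFK}), but these only control the total degree $p+q$. Already for the quintic, no equivalence of categories induces a bigraded isomorphism (Example \ref{exa:homog}). What is new here is that the product and the bidegree are preserved at the same time. For $G\subset SL(V)$ and $n\le3$ this only requires adjusting the middle degree; from $n=4$ on, several bidegrees occur in the other degrees too.

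We use the bigrading of C\u ald\u araru and Huang \cite{CH} on the Calabi--Yau (CY) side. The LG product was computed for abelian groups by Shklyarov \cite{Sh}, and its compatibility with the bigrading was shown for nonabelian symmetries of Fermat polynomials by Basalaev and Ionov \cite{BI}. We prove below the properties that we need for general $(W,G)$.

\begin{rem}
We expect Theorem \ref{thm:res} to hold for nonabelian groups and for nonprojective resolutions, but we do not prove this. Our argument uses the derived McKay correspondence and a factorization property of abelian stabilizers.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sect:sides} defines the algebras and states the results. Section \ref{sect:warmup} presents two examples which show what can be expected. Sections \ref{sect:main} and \ref{sect:res} contain the proofs. Section \ref{sect:exa} computes a product of twisted classes.

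\section{The multiplicative LG/CY correspondence}\label{sect:sides}

\subsection{The polynomial and its symmetries}
Let $\CC^\times$ act on $V$ with positive weights $w_1,\dots,w_N$ whose greatest common divisor is $1$. The polynomial $W$ has weight
$$d=w_1+\dots+w_N\qquad\text{(CY condition)},$$
and its only critical point is the origin. Let $J$ be the action of $\exp(2\pi i/d)$. We fix a finite group $G\subset GL(V)$ which commutes with $\CC^\times$, preserves $W$ and contains $J$. Put $\Gamma=G\CC^\times$, so that $\wt G=\Gamma/\CC^\times$.

If $\gamma$ has eigenvalues $\exp(2\pi is_j)$ on $V$, then $\age(\gamma)=\sum_j\langle s_j\rangle$, where $\langle\ \rangle$ is the fractional part. We write $N_\gamma=\dim V^\gamma$ and, for $g\in G$, $c_g=N-N_g$ and $W_g=W|_{V^g}$. The restriction of $W$ to the fixed space of any subgroup of $G$ has an isolated critical point, because $dW$ is invariant.

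Both algebras come from one construction. For a finite group acting on a scheme or a stack over a base, let $\Delta_g$ be the direct image of the structure sheaf under $x\mapsto(gx,x)$. Convolution of kernels gives $\Delta_g*\Delta_h=\Delta_{gh}$ and makes $\bigoplus_g\Ext^\bullet(\Delta_1,\Delta_g)$ a graded algebra. The group acts on it by conjugation, and the interchange law gives
\begin{equation}\label{eq:comm}
xy=(-1)^{|x||y|}g(y)\,x\qquad\text{for }x\in\Ext^\bullet(\Delta_1,\Delta_g).
\end{equation}

\subsection{The Calabi--Yau side}
Let $\wh X=\{W=0\}\setminus\{0\}$ and
$$X=X_W=[\wh X/\CC^\times],\qquad\Xcal=[X/\wt G]=[\wh X/\Gamma].$$
For $\gamma=g\exp(2\pi is)\in\Gamma$ put $X_\gamma=[\wh X^\gamma/\CC^\times]$. As in \cite{CR}, this is a smooth hypersurface in the weighted projective stack $\PP(V^\gamma)$ if $\gamma\in G$, and it is all of $\PP(V^\gamma)$ otherwise. If it is nonempty, we denote its normal bundle by $\Ncal_\gamma$ and its codimension by $c_\gamma$. The age of $\gamma$ along it is
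$$a(\gamma)=\age(\gamma)-\langle ds\rangle,$$
since $W(\gamma x)=\exp(2\pi ids)W(x)$.

Define
$$\sC=\textstyle\bigoplus_{\bar g\in\wt G}\Ext^\bullet_{X\times X}(\Delta_1,\Delta_{\bar g}).$$
Its invariant part is the Hochschild cohomology $HH^\bullet(\Xcal)$. The fibre product of the diagonal with the graphs is $\bigsqcup_\gamma X_\gamma$. So $\sC=\bigoplus_{\gamma\in\Gamma}\sC_\gamma$, with $\sC_\gamma\sC_{\gamma'}\subset\sC_{\gamma\gamma'}$, and $\sC_\gamma$ is the hypercohomology of a complex $\Kcal_\gamma$ on $X$ supported on $X_\gamma$. The orbifold Hochschild--Kostant--Rosenberg theorem \cite{ACH,FPSS} states that
$$\Kcal_\gamma\cong\textstyle\bigoplus_j\wedge^jT_{X_\gamma}\otimes\det\Ncal_\gamma\,[-j-c_\gamma].$$
Let $L$ be the decreasing filtration given by the local-to-global spectral sequence, and set $F^q\sC_\gamma=L^{\lceil q-a(\gamma)\rceil}\sC_\gamma$ for $q\in\QQ$. The graded pieces are the spaces of orbifold polyvector fields
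$$\HT^{p,q}=\gr_F^q\sC^{p+q}=\bigoplus_\gamma H^{q-a(\gamma)}\big(X_\gamma,\wedge^{p-a(\gamma^{-1})}T_{X_\gamma}\otimes\det\Ncal_\gamma\big).$$
We shall see that $F$ is multiplicative. So $\HT$ is a bigraded algebra, and the \emph{chiral ring} of $\Xcal$ is $\HT^G$. When $\Xcal$ is a manifold its product is the wedge product.

The residue form trivializes $\omega_X$ and transforms like $\det V^*$. Contraction with it identifies the summand $\gamma$ above with $H^{n-p-a(\gamma),\,q-a(\gamma)}(X_\gamma)$. Hence
\begin{equation}\label{eq:CYstate}
H_{\CR}^{n-p,q}(\Xcal;\CC)=(\HT^{p,q}\otimes\det V^*)^G.
\end{equation}

\subsection{The Landau--Ginzburg side}\label{sect:LG}
We apply the same construction to $V$, regarded as a scheme over $\mathbb A^1$ by means of $W$:
$$R=\textstyle\bigoplus_{g\in G}R_g,\qquad R_g=\Ext^\bullet_{V\times_{\mathbb A^1}V}(\Delta_1,\Delta_g).$$
The fibre product is the hypersurface $W(x)=W(x')$. So $R$ contains a central Eisenbud operator $\beta$ \cite{Ei}, of degree $2$ and of weight $-d$. Inverting $\beta$ gives stable Ext groups, that is, morphisms between the matrix factorizations attached to the graphs \cite{Bu}.

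Resolve $\Delta_1$ by the Shamash construction on its Koszul complex, and filter by powers of $\beta$. This gives a spectral sequence converging to $R_g$, with
\begin{equation}\label{eq:ss}
E_1=\big(H^0(V^g,\wedge^\bullet T_{V^g})\otimes\det(V/V^g)\big)[\beta],\qquad d_1=\beta\,\iota_{dW_g},
\end{equation}
where $\det(V/V^g)$ has degree $c_g$. Let $\xi_g\in R_g^{c_g}$ be a basis of $\det(V/V^g)$, with $\xi_1=1$. From \eqref{eq:ss} we read that
$$R_g^{c_g}=\CC[V^g]\xi_g,\qquad\beta\,\partial_jW_g\,\xi_g=0,\qquad R_g[\beta^{-1}]=\Jac(W_g)[\beta^{\pm1}]\xi_g,$$
where $\Jac$ is the Jacobian ring. Polynomials commute with $\xi_g$, because $f-g(f)$ vanishes on $V^g$.

Define $\sA=R[\beta^{-1}]^{\CC^\times}$. It is spanned by the classes $f\beta^m\xi_g$ for which the top form $f\,dx$ on $V^g$ has weight $(m+1)d$. We give such a class the bidegree
$$(p,q)=\big(m+\age(g^{-1}),\ m+\age(g)\big).$$
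Its degree is $p+q=2m+c_g$. The \emph{chiral ring} of $(W,G)$ is $\sA^G$.

Write $\sA=\sB\oplus\sN$, where $\sB$ is the sum of the Ramond sectors ($N_g>0$) and $\sN$ is the sum of the Neveu--Schwarz sectors ($N_g=0$). The space $\sN$ has the basis $\beta^{-1}\xi_g$ and lies in degree $n$. By Steenbrink \cite{St}, the forms $f\,dx$ of weight $(m+1)d$, modulo the Jacobian ideal, are equivariantly identified with $H^{N_g-2-m,\,m}_{\rm prim}(X_g)$, and with the corresponding piece of the $J$-invariant relative cohomology of $W_g$. So in $\sB$ we have $0\le m\le N_g-2$, and
\begin{equation}\label{eq:LGstate}
H_{\RW}^{n-p,q}(W,G;\CC)=(\sA^{p,q}\otimes\det V^*)^G.
\end{equation}
For nonabelian $G$ the state space is, as usual, the invariant part of the sum of all sectors.

\subsection{The isomorphism}
\begin{thm}\label{thm:main}
The algebra $\sA$ is bigraded. There is an isomorphism of graded algebras $\sA\to\sC$ which commutes with $\wt G$, preserves the gradings by $\wt G$, and maps $\bigoplus_{q'\ge q}\sA^{\bullet,q'}$ onto $F^q\sC$ for every $q$. In particular $F$ is multiplicative, and $\sA\cong\HT$ as bigraded algebras with $\wt G$-action.
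\end{thm}

By \eqref{eq:CYstate} and \eqref{eq:LGstate}, taking isotypic parts gives the following. The Frobenius trace is the projection to the line of degree $2n$ (Lemma \ref{lem:LG}).

\begin{cor}\label{cor:main}
The chiral rings $\HT^G$ and $\sA^G$ are isomorphic as bigraded algebras, and \eqref{eq:CR} can be chosen to be an isomorphism of modules over them. If $G\subset SL(V)$, it can be chosen to be an isomorphism of bigraded Frobenius algebras.
\end{cor}

\begin{thm}\label{thm:res}
Let $G\subset SL(V)$ be diagonal, and let $Z$ be a projective crepant resolution of the coarse space of $\Xcal$. Then there is an isomorphism of bigraded algebras
$$\textstyle\bigoplus_{p,q}H^q(Z,\wedge^pT_Z)\cong\sA^G.$$
\end{thm}

\section{A first approach}\label{sect:warmup}

\begin{exa}[homogeneous polynomials]\label{exa:homog}
Let all weights be $1$ and $G=\langle J\rangle$. Then $\sB=\bigoplus_m\Jac(W)_{mN}$, and the class $\beta^{-1}\xi_{J^i}$ has the same bidegree as the $(i-1)$st power of the hyperplane class. A bigraded isomorphism must send the sector $J^{N-1}$ to the line spanned by the class of a point. No equivalence of categories does this. Indeed, the grading shift of matrix factorizations acts on that sector by a primitive $N$th root of unity. An autoequivalence of $D^b(X)$ preserves $H^\bullet(X;\QQ)$, so the class of a point cannot be an eigenvector with such an eigenvalue.
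\end{exa}

\begin{exa}[the A-model products]\label{exa:A}
Take an octic in $\PP(1,1,2,2,2)$ and $G=\langle J\rangle$. The space $H^{1,1}_{\RW}$ is spanned by the sectors $J^2$ and $J^5$. An FJRW three-point function vanishes unless the three group elements have product $J$ \cite{FJR}. So the cubic form on $H^{1,1}_{\RW}$ is a multiple of $s^2t$. The space $H^{1,1}_{\CR}$ is spanned by the hyperplane class and the fundamental class of a twisted curve with stabilizer of order $2$. Its cubic form is $s(\alpha s^2+\alpha't^2)$ with $\alpha\alpha'\ne0$, which has three distinct roots. So the two A-model rings are not isomorphic as bigraded rings.
\end{exa}

\section{Proof of the main result: a common subalgebra}\label{sect:main}
We first study the LG product (Step 1). Then we embed $\sB$ in $\sC$ as a subalgebra (Step 2), compare the two complements (Step 3), and match their products (Step 4).

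\step{1}{Landau--Ginzburg side}
Fix $g,h\in G$, let $H=\langle g,h\rangle$, and write $V=V^H\oplus U$ as an $H$-module. For a submodule $U'\subset U$ put
$$e(U')=\dim U'-\dim (U')^g-\dim (U')^h-\dim (U')^{gh}.$$
With ages computed on $U'$, the number
\begin{equation}\label{eq:obs}
\age(g)+\age(h)+\age((gh)^{-1})-\dim U'
\end{equation}
is nonnegative, being the rank of the Chen--Ruan obstruction bundle \cite{FG}. The sum of \eqref{eq:obs} and of its analogue for $(h^{-1},g^{-1})$ is $e(U')$. So $e$ is additive and nonnegative.

Let $z$ denote a point of $V^H$ and let $y_1,\dots,y_r$ be coordinates on $U^{gh}$. Put
$$a_{ij}=\int_0^1\frac{\partial^2W_{gh}}{\partial y_i\partial y_j}(z,ty)\,dt,\qquad\delta=\det(a_{ij}).$$
Since $U^H=0$, the polynomial $W$ has no term linear in $U$. Hence $\partial W_{gh}/\partial y_i=\sum_ja_{ij}y_j$.

\begin{lem}\label{lem:prod}
Suppose that $\xi_g\xi_h\ne0$ in $R$. Then
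$$\xi_g\xi_h=\tau\,\delta\,\beta^m\xi_{gh},\qquad 2m=c_g+c_h-c_{gh},$$
where $\tau\in\CC[V^H]$, and $\tau$ is constant if $e(U)=0$. Moreover, at some point of $V^H$, the kernel $U_0$ of the Hessian of $W$ along $U$ satisfies $e(U_0)=0$.
\end{lem}

\begin{proof}
We may assume $U\neq0$. We let the polynomial vary. Let $\Pcal$ be the space of $H$-invariant polynomials on $U$ without constant term, of degree at most some large bound. They have no linear term. Let $\mathbf w$ be the universal polynomial, and let $\mathbf R$ be the algebra built from $(U,H,\mathbf w)$ as in \S\ref{sect:LG}, over the base $\Pcal$. The polynomial $W-W|_{V^H}$ defines a map $V^H\to\Pcal$. Base change along it, followed by forgetting linearity over $V^H$, is a ring homomorphism $\mathbf R\to R$. It preserves the classes $\xi$, and it preserves $\beta$ by naturality of Eisenbud operators. So we may compute in $\mathbf R$.

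If $y\in U$ has stabilizer $H_y$, the map $\Pcal\to(U^{H_y})^*$, $w\mapsto dw(y)$, is onto: interpolate along the orbit and average. Stratifying by stabilizers, we see that the relative critical locus of $\mathbf w_{gh}$ in $\Pcal\times U^{gh}$ has dimension $\dim\Pcal$. So the $\partial\mathbf w_{gh}/\partial y_i$ form a regular sequence.

Grade $\mathbf R$ by the degree in the coefficients of $\mathbf w$, giving $\beta$ degree $-1$. In \eqref{eq:ss}, every polyvector field of positive order killed by $\iota_{d\mathbf w_{gh}}$ lies in the image of $\iota_{d\mathbf w_{gh}}$, so it has positive degree for this grading. Therefore the part of $\mathbf R_{gh}$ of degree zero consists of polynomial multiples of the $\beta^m\xi_{gh}$, and it injects into $\mathbf R_{gh}[\beta^{-1}]$. This gives
$$\xi_g\xi_h=\varphi\,\beta^m\xi_{gh},$$
where $\varphi\in\Jac(\mathbf w_{gh})$ has degree $m$ in the coefficients.

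The product is killed by the ideals of $U^g$ and $U^h$, hence by all $y_i$. By linkage of the two regular sequences \cite[Cor.~2.3.10]{BH}, the annihilator of $(y_1,\dots,y_r)$ in $\Jac(\mathbf w_{gh})$ is a free $\CC[\Pcal]$-module generated by $\delta$. So $\varphi=\tau\delta$ for a unique $\tau\in\CC[\Pcal]$, which is homogeneous of degree $m-r=e(U)/2$. This proves the formula.

Let $U=U'\oplus U''$ as $H$-modules, and let $\lambda\in\CC^\times$ rescale $U'$. Our constructions are equivariant for this action. If the coordinates of $U'$ have weight $1$ and $\mathbf w$ has weight $0$, then $\xi_g$ has weight $\dim(U')^g-\dim U'$, and $\delta$ has weight $-2\dim(U')^{gh}$. Comparing weights gives
$$\tau(w\circ\lambda)=\lambda^{e(U')}\tau(w).$$
First take $U'=U$. A monomial of $\tau$ is a product of $e(U)/2$ coefficients of $w$, and each of them scales by $\lambda^j$ with $j\ge2$. So $\tau$ depends only on the quadratic part of $w$. Next take $w$ with $\tau(w)\neq0$, and let $U'$ be the kernel of its quadratic part. Then $\tau(w\circ\lambda)=\tau(w)$, so $e(U')=0$.
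\end{proof}

\begin{lem}\label{lem:LG}
The product of $\sA$ respects the bigrading. The space $\sA^{2n}=\sA^{n,n}$ is a line, and the component $b(x,y)$ of $xy$ in this line is a perfect pairing. Also, $\xi_g\xi_{g^{-1}}\ne0$ for all $g$.
\end{lem}

\begin{proof}
Put $\eta(g)=\age(g)-\age(g^{-1})$. We must show that $\xi_g\xi_h\ne0$ implies $\eta(gh)=\eta(g)+\eta(h)$. This can be checked separately on $V^H$, $U/U_0$ and $U_0$. The first two modules are self-dual, so $\eta$ vanishes on them. On $U_0$ both numbers \eqref{eq:obs} vanish, and their difference is $\eta(g)+\eta(h)-\eta(gh)$.

A Ramond sector lives in degrees at most $2n-c_g$. So $\sA^{2n}$ is spanned by $\operatorname{Hess}(W)\beta^n$. The hypersurface $W(x)=W(x')$ has an isolated singularity, so composition gives a perfect duality between stable Ext groups \cite{Bu}. Thus for $0\neq x\in R_g[\beta^{-1}]$ there is $y\in R_{g^{-1}}[\beta^{-1}]$ with $xy\ne0$. In particular $\xi_g\xi_{g^{-1}}\neq0$. If $x\in\sA$ is homogeneous, we can multiply $y$ by a polynomial and a power of $\beta$ so that $xy=\operatorname{Hess}(W)\beta^n$, and then replace $y$ by its component of weight zero.
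\end{proof}

\step{2}{the Ramond sectors}
By Lemma \ref{lem:prod}, $R'=\bigoplus_g\CC[V][\beta]\xi_g$ is a subalgebra of $R$. The image of $(R')^{\CC^\times}$ in $\sA$ is $\sB$, so $\sB$ is a subalgebra.

Restrict kernels from $V\times_{\mathbb A^1}V$ to $\wh X\times\wh X$, and push forward from $[\wh X\times\wh X/\CC^\times]$ to $X\times X$. Both operations commute with convolution. We obtain a $G$-equivariant ring homomorphism $(R')^{\CC^\times}\to\sC$ which sends the sector $g$ to $\sC_g$.

\begin{lem}\label{lem:Psi}
This homomorphism factors through a homomorphism $\Psi\colon\sB\to\sC$. We have $\Psi(f\beta^m\xi_g)\in L^m\sC_g$, with leading term
$$\pm f\epsilon_g^m\xi_g\in H^m(X_g,\wedge^mT_{X_g}\otimes\det\Ncal_g),$$
where $\epsilon_g\in H^1(X_g,T_{X_g}(-d))$ is the class of the normal sequence of $X_g\subset\PP(V^g)$. The induced bigraded map $\sB\to\HT$ is an isomorphism onto the sum of the primitive cohomology groups of the $X_g$, $g\in G$.
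\end{lem}

\begin{proof}
Suppose that $f\beta^m\xi_g$ has weight zero and that $f$ lies in the Jacobian ideal of $W_g$. If $m>0$ the class already vanishes in $R$. If $m=0$ and $N_g\ge2$, the weight of $f$ is smaller than that of every partial derivative, so $f=0$. If $N_g\le1$, then $X_g$ is empty. So $\Psi$ is well defined.

Along $\wh X$ the function $W$ is a submersion, and so is $W_g$ along $\wh X^g$. Hence $\xi_g$ restricts to the corresponding generator of $\det\Ncal_g$. For $g=1$ the Shamash complex contains the subcomplex $dW\colon T_V\to\Ocal\beta$ in degrees $1$ and $2$, which on $\wh X$ is quasi-isomorphic to $T_{\wh X}[-1]$. So $\beta$ restricts to a class in $L^1$, whose leading term is, up to sign, the class of
$$0\to T_{\wh X}\to T_V|_{\wh X}\to\Ocal_{\wh X}\to0.$$
The local-to-global spectral sequence is multiplicative. On cohomology sheaves, a vector field acts on the sector $g$ by restriction to the fixed locus, projection to the invariant part, and wedge product (see \cite{NS}). This operation turns the sequence above into the one for $\wh X^g$. Finally, the pushforward to $X\times X$ projects polyvector fields from $\wh X^g$ to $X_g$. This proves the formula for the leading term.

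The last assertion is the weighted form of \cite{CG}; we recall the argument. Let $s=\dim X_g$ and identify $\det\Ncal_g$ with $\omega_{X_g}$. By Steenbrink's theorem it suffices to show that $f\mapsto f\epsilon_g^m\xi_g$ is injective with primitive image. For $m=0$ this is the usual residue map. Let $1\le m\le s$. Up to nonzero factors, multiplication by the extension class gives the connecting maps of
$$0\to\wedge^jT_{\wh X^g}\to\wedge^jT_{V^g}|_{\wh X^g}\to\wedge^{j-1}T_{\wh X^g}\to0.$$
Since $H^i(\wh X^g,\Ocal)=0$ for $0<i<s$, they embed $\Jac(W_g)$ in $H^m(\wh X^g,\wedge^mT)$. The Euler sequence gives an exact sequence
\begin{multline*}
H^{s-m,m-1}(X_g)\xrightarrow{\mathsf h}H^{s-m+1,m}(X_g)\to H^m(\wh X^g,\wedge^mT\otimes\det\Ncal_g)^{\CC^\times}\\
\to H^{s-m,m}(X_g)\xrightarrow{\mathsf h}H^{s-m+1,m+1}(X_g),
\end{multline*}
where $\mathsf h$ is the hyperplane class. The first arrow is onto by hard Lefschetz. So the middle group injects into the primitive cohomology.
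\end{proof}

From now on we identify $\sB$ with $\Psi(\sB)$.

\step{3}{the Neveu--Schwarz sectors}
By Lemma \ref{lem:Psi} and the Lefschetz theorem, $\gr_F(\sC/\sB)$ has a basis given by the classes $\mathsf h^i$ on $X_\gamma$, for $\gamma\in\Gamma$ and $0\le i\le\dim X_\gamma$. They lie in degree $n$ and have $q=a(\gamma)+i$.

\begin{lem}\label{lem:count}
There is a $\wt G$-equivariant isomorphism $\sN\cong\gr_F(\sC/\sB)$ which preserves $q$ and the grading by $\wt G$.
\end{lem}

\begin{proof}
We first count dimensions in one coset; this is the count of dots and rays of \cite{CR}. Fix $g\in G$. For $s\in\mathbb R/\mathbb Z$ put $\gamma=g\exp(2\pi is)$ and $\phi(s)=\age(\gamma)-\langle ds\rangle$. By the CY condition $\phi$ is piecewise constant. It is continuous from the right, and its left limit is $\phi(s)+\nu$, where $\nu=N_\gamma-1$ if $\gamma\in G$ and $\nu=N_\gamma$ otherwise. We have $\nu=-1$ exactly for the Neveu--Schwarz sectors. We have $\nu\geq1$ exactly when $X_\gamma\ne\emptyset$, and then $\nu=\dim X_\gamma+1$. The jumps of $t^{\phi}$ around the circle add up to zero. Dividing by $t-1$ gives
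$$\sum_{\nu=-1}t^{\age(\gamma)-1}=\sum_{\nu\ge1}t^{a(\gamma)}(1+t+\dots+t^{\dim X_\gamma}).$$
So the two spaces have the same dimension for each pair $(\bar g,q)$.

Each of them is $\det V$ tensored with a permutation representation. The stabilizer of a basis vector attached to $\gamma$ is the centralizer of $\gamma$ in $G$. As $\CC^\times$ is central, this group depends only on the coset $\bar g$. Hence the two sets of basis vectors over $(\bar g,q)$ have the same size and the same stabilizer at every point. They are therefore isomorphic as sets acted on by the centralizer of $\bar g$, and we extend this isomorphism by conjugation.
\end{proof}

\step{4}{the correspondence}
The sector $\sC_\gamma$ lives in degrees at most $2n-c_\gamma$, so $\sC^{2n}$ is the line $\sB^{2n}$. Let $b'(x,y)$ be the component of $xy$ in this line. This pairing is perfect, by Serre duality on $X\times X$, and it pairs $\sC_\gamma$ with $\sC_{\gamma^{-1}}$. We claim that
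\begin{equation}\label{eq:iso}
b'(F^q,F^{q'})=0\qquad\text{for }q+q'>n.
\end{equation}
Since $a(\gamma)+a(\gamma^{-1})=c_\gamma$, we must consider $x\in L^i\sC_\gamma$ and $y\in L^j\sC_{\gamma^{-1}}$ with $i+j>\dim X_\gamma$. Their product factors through the step $L^{i+j}$ of the hypercohomology of $\Kcal_\gamma\otimes^{\mathbf L}\Kcal_{\gamma^{-1}}$. This step is zero, because the cohomology sheaves are supported on $X_\gamma$. This proves \eqref{eq:iso}.

The pairing is perfect on $\sB$, so we have orthogonal decompositions
$$\sA=\sB\oplus\sN,\qquad\sC=\sB\oplus\sN'.$$
By \eqref{eq:comm}, left and right orthogonals agree. Thus $\sN$ and $\sN'$ are $\sB$-bimodules. They are concentrated in degree $n$, so they are killed by all elements of $\sB$ of positive degree. Also $\sB^0=\CC$, and the products on $\sN$ and $\sN'$ are $b$ and $b'$. It remains to find a filtered isometry $\sN\to\sN'$ compatible with the action of $\wt G$ and with the grading by $\wt G$.

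If $x\in F^q\sC$, then by \eqref{eq:iso} its projection to $\sB$ is orthogonal to $\sB^{\bullet,q'}$ for all $q'>n-q$, so it lies in $F^q$. Hence $\gr_F\sN'=\gr_F(\sC/\sB)$. Splitting $F$ equivariantly and using Lemma \ref{lem:count}, we identify $\sN'$ with $\sN$, compatibly with everything except the pairings.

Write $b'(x,y)=b(\Lambda x,y)$ on $\sN$. The invertible operator $\Lambda$ commutes with $\wt G$ and preserves the grading by $\wt G$. It preserves $F$, because by \eqref{eq:iso} and a dimension count $F^q$ is the orthogonal of $F^{>n-q}$ for both pairings. It is self-adjoint: for $x$ in the sector $\bar g$, \eqref{eq:comm} gives
$$b(x,\Lambda y)=(-1)^nb(\Lambda g(y),x)=(-1)^nb'(g(y),x)=b'(x,y)=b(\Lambda x,y).$$
Choose an inverse square root $\Lambda^{-1/2}$ which is a polynomial in $\Lambda$. It has the same properties, and $b'(\Lambda^{-1/2}x,\Lambda^{-1/2}y)=b(x,y)$. Then $\Psi\oplus\Lambda^{-1/2}$ is the isomorphism of Theorem \ref{thm:main}.\qed

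\section{Proof for crepant resolutions: conjugating the bigradings}\label{sect:res}
Now $G\subset SL(V)$ is diagonal, $Y$ is the coarse space of $\Xcal$, and $\pi\colon Z\to Y$ is a projective crepant resolution. We identify $A=\sA^G$ with $HH^\bullet(\Xcal)$ by the isomorphism just constructed. Let $\sigma_t$ be the automorphism of $A$ acting by $t^p$ on $A^{p,q}$.

The bigrading of $Z$ gives a second group of automorphisms $\theta_t$ of $A$ (Step 1). We construct many automorphisms of $A$ (Step 2), compute $\theta$ locally and globally (Steps 3 and 4), and conjugate $\sigma$ to $\theta$ (Step 5).

\step{1}{the resolution}
The space $Y$ is covered by finitely many \'etale charts modelled on $\CC^n/\Gamma_y$, where the stabilizer $\Gamma_y\subset SL_n$ is abelian. In a chart, the exceptional divisors of $\pi$ are the toric divisors attached to the \emph{junior} elements of $\Gamma_y$, that is, to those of age one \cite{IR}. The element $\gamma$ is determined by the global divisor $E$, because $\gamma_j=\exp(2\pi i\ord_Ex_j)$. So distinct junior elements of a chart give distinct members of the set $E_1,\dots,E_r$ of exceptional divisors of $Z$.

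For $\mathbf a\in\QQ^r$ put
$$Z_{\mathbf a}=\operatorname{Proj}_Y\textstyle\bigoplus_{l\ge0}\{f\in\Ocal_Y\mid\ord_{E_i}f\ge la_i\text{ for all }i\}.$$
In each chart this is the toric variety of the regular subdivision of the junior simplex determined by the relevant $a_i$. It equals $Y$ if all $a_i$ are negative. It equals $Z$ if $-\sum a_iE_i$ is $\pi$-ample, and such $\mathbf a$ exist because $Y$ is $\QQ$-factorial. In particular $\pi$ is toric in every chart. Since $Z$ is smooth, each $\Gamma_y$ is generated by junior elements.

Join these two values of $\mathbf a$ by a general segment. It projects to a general segment in the secondary fan of each chart. We obtain a finite sequence of wall-crossings $Z_+\to Z_0\leftarrow Z_-$ leading from $Y$ to $Z$. In each chart, a crossing is an isomorphism, a toric flop, or a crepant toric divisorial contraction in one direction or the other. Let $\mathcal Z_\pm$ be the canonical smooth stacks of $Z_\pm$; the one of $Y$ is $\Xcal$. In the toric cases just listed, Kawamata \cite[Thm.~4.2]{Ka} proves that the normalization of $\mathcal Z_+\times_{Z_0}\mathcal Z_-$ induces an equivalence of derived categories. This kernel is globally defined, and the invertibility of the adjunction morphisms of kernels can be checked \'etale locally on $Y$. Composing, we get an invertible kernel between $Z$ and $\Xcal$, supported on $Z\times_Y\Xcal$.

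This kernel identifies the direct images on $Y$ of the two Hochschild cochain complexes. By the theorem of Kontsevich and Calaque--Van den Bergh \cite{CV}, the Hochschild cochain complex of $Z$ is isomorphic to $\bigoplus_p\wedge^pT_Z[-p]$ as an algebra in the derived category of sheaves. Let $\Kcal$ be the invariant direct image of $\bigoplus_\gamma\Kcal_\gamma$ on $Y$. We obtain an isomorphism
$$\Kcal\cong\textstyle\bigoplus_pR\pi_*\wedge^pT_Z[-p]$$
which is multiplicative on cohomology over every open set. Let $\theta_t$ act by $t^p$ on the $p$th summand. It induces ring automorphisms of $A$ preserving $L$, and ring automorphisms of the sum $\Hcal^\bullet$ of the cohomology sheaves of $\Kcal$. To prove Theorem \ref{thm:res} we must conjugate $\sigma$ to $\theta$ by an automorphism of the graded ring $A$.

\step{2}{blocks}
The \emph{support} of $g\in G$ is the set of $j$ with $g_j\ne1$. For $I\subset\{1,\dots,N\}$, let $G_I$ be the subgroup of elements supported in $I$. Let $M_I\subset R$ be the span of the $\xi_g$ with support exactly $I$. These $\xi_g$ all transform by the same character of $\Gamma$, so
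$$A=\textstyle\bigoplus_IP_I\otimes M_I,$$
where $I$ runs over supports and $P_I$ is spanned by the $f\beta^m$ with the inverse character. Apart from the Neveu--Schwarz part $\sN$, only sets with $|I|\le n$ contribute.

Call $I$ \emph{closed} if it is a union of supports and $|I|\le n$. Then the restriction of $W$ to $\{x_I=0\}$ has an isolated critical point in at least two variables. It is not a monomial, because the only candidate $x_ix_j$ has weight less than $d$. So it vanishes at a point whose remaining coordinates are all nonzero. The stabilizer of this point in $\Gamma$ is $G_I$. By Step 1, $G_I$ is generated by junior elements.

Join two indices if they lie in the support of a common junior element of $G_I$. We call the connected components $K$ the \emph{blocks} of $I$. They are closed, and $G_I=\prod_KG_K$. Classes $\xi_g$ with disjoint supports commute up to sign, by \eqref{eq:comm}. Their product is a generator $\xi$, by the K\"unneth formula for the Koszul complexes in \eqref{eq:ss}. So, once the blocks are ordered, multiplication gives
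$$M_I=\textstyle\bigotimes_KM_K.$$
We shall use the following fact.
\begin{equation}\label{eq:block}
\text{If $I'\subset I$ and $\textstyle\prod_{j\in I'}x_j$ is $G_I$-invariant, $I'$ is a union of blocks.}
\end{equation}
Indeed, a junior element then has integral age on $I'$ and on $I\setminus I'$, so it is trivial on one of them.

Let $K$ be a block and $\mu,\mu'\in M_K$. By Lemma \ref{lem:prod} with $h=g^{-1}$, the untwisted component of $\mu\mu'$ is
$$b_K(\mu,\mu')\,\delta_K\beta^{|K|},$$
where $b_K(\mu,\mu')\in\CC$ and the polynomial $\delta_K$ depends only on $K$. The form $b_K$ is nondegenerate by Lemma \ref{lem:LG}, and $(-1)^{|K|}$-symmetric by \eqref{eq:comm}.

\begin{lem}\label{lem:aut}
For each block $K$ choose an isometry $u_K$ of $(M_K,b_K)$, with $u_K=1$ if $|K|=2$. Let $u$ act by $1\otimes\bigotimes_Ku_K$ on $P_I\otimes M_I$ for $|I|\le n$, and by the identity on $\sN$. Then $u$ is a ring automorphism of $A$.
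\end{lem}

\begin{proof}
Since $u(1)=1$, it suffices to show that $u$ preserves the trilinear form $b(x_1x_2,x_3)$. By Step 4 of Section \ref{sect:main}, we need only consider three Ramond summands $P_{I_i}\otimes M_{I_i}$. We may assume that the form is nonzero on some classes $f_i\beta^{m_i}\xi_{g_i}$ in them, where the $f_i$ are semi-invariant polynomials. Then $g_1g_2g_3=1$, so each element of $I=I_1\cup I_2\cup I_3$ lies in at least two of the $I_i$. Hence
$$2|I|\le\textstyle\sum_i(2m_i+|I_i|)=2n,$$
and $I$ is closed.

The product $\xi_{g_1}\xi_{g_2}\xi_{g_3}$ is killed by $x_j$ for $j\in I$. So $f_i$ does not vanish identically on $\{x_I=0\}$, and it is therefore $G_I$-invariant. Then $\xi_{g_i}$ is $G_I$-invariant too. By \eqref{eq:block}, each $I_i$ is a union of blocks of $I$.

We claim that a block $K$ contained in all three $I_i$ has two elements. For $j\in K$ the monomial $x_j^2$ is not $G_I$-invariant, since otherwise all three $g_i$ would act on $x_j$ by $-1$. If $|K|\ge3$, no monomial $x_jx_l$ with $l\in I\setminus\{j\}$ is invariant, by \eqref{eq:block}. So $\CC^K$ lies in the kernel $U_0$ of Lemma \ref{lem:prod} for the pair $(g_1,g_2)$. This gives $0=e(U_0)\ge e(\CC^K)=|K|$, a contradiction.

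Now take arbitrary decomposable tensors in the three spaces $M_{I_i}$. As $G_I=\prod_KG_K$, the untwisted component of their product is, up to a fixed sign, the product of the untwisted components contributed by the blocks. A block with two elements is not affected by $u$. Any other block occurs in exactly two of the tensors, and contributes through $b_K$. So $u$ preserves the trilinear form.
\end{proof}

\step{3}{the local action}
We have $\Hcal^k=\bigoplus_\Sigma\Hcal^k_\Sigma$, where $\Sigma$ runs over the images in $Y$ of the components of the $X_\gamma$. The sheaf $\Hcal^k_\Sigma$ is torsion-free on $\Sigma$, and it vanishes for $k<\operatorname{codim}\Sigma$. The automorphism $\theta_t$ is $\Ocal_Y$-linear. So its component $\Hcal^k_\Sigma\to\Hcal^k_{\Sigma'}$ vanishes unless $\Sigma'\subset\Sigma$.

Let $I$ be a support with $c=|I|<n$. The subvariety $Y_I=\{x_I=0\}$ is irreducible of codimension $c$, with generic stabilizer $G_I$. The classes $\xi_g$ give an identification
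$$\Hcal_{Y_I}^{c+j}=\Lcal_I^j\otimes M_I,$$
where $\Lcal^j_I$ is the sheaf of invariant sections of $\wedge^jT_{X_g}\otimes\det\Ncal_g$, for any $g$ with support $I$.

\begin{lem}\label{lem:local}
There is a representation $\theta_I$ of $\CC^\times$ on $M_I$ with the following properties.
\begin{enumerate}
\item The component of $\theta_t$ from $\Lcal_I^j\otimes M_I$ to itself is $t^j\otimes\theta_I(t)$.
\item $\theta_I=\bigotimes_K\theta_K$, where $K$ runs over the blocks of $I$.
\item The weights of $\theta_I$ are the numbers $\age(g^{-1})$, for $g$ with support $I$.
\end{enumerate}
\end{lem}

\begin{proof}
No stratum strictly contained in $Y_I$ contributes to $\Hcal^c$. So $\theta_t$ preserves $\Lcal_I^0\otimes M_I$. The sheaf $\Lcal^0_I$ is torsion-free of rank one on a projective variety, so its endomorphisms are scalars. This defines $\theta_I$.

On $\Hcal^1=\pi_*T_Z$ the automorphism $\theta_t$ is multiplication by $t$. At the generic point of $Y_I$, the sheaf $\Lcal_I^j\otimes M_I$ is spanned by products of $j$ vector fields with sections of $\Lcal_I^0\otimes M_I$. This gives (1) generically, and then everywhere by torsion-freeness.

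The group $G_I$ acts trivially on each $M_K$. So there are Laurent monomials $f_K$ in the variables outside $I$ such that $f_KM_K$ is $\Gamma$-invariant. Multiplying these local sections at the generic point of $Y_I$ gives (2).

For (3) we work in a toric chart with group $G_I$, and write $Y_g$ for the image of the fixed locus of $g$. By the decomposition theorem for toric maps \cite{dCMM,Sa}, $R\pi_*\QQ$ is a sum of shifted intersection complexes of orbit closures, with constant coefficients. These closures are simplicial, so the summands are shifted constant sheaves. Their multiplicities are determined by the cohomology of the fibres. This is of Tate type, and $b_{2q}$ is the number of elements of age $q$ in the stabilizer \cite{BD}. Hence, as Hodge modules,
$$R\pi_*\QQ\cong\textstyle\bigoplus_{g\in G_I}\QQ_{Y_g}(-\age g)[-2\age g].$$
The graded de Rham functor commutes with proper direct images \cite{Sa}. We obtain
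$$R^q\pi_*\wedge^pT_Z\cong R^q\pi_*\Omega_Z^{n-p}\cong\textstyle\bigoplus_{\age g=q}\Omega_{Y_g}^{[n-p-q]},$$
with reflexive differentials on the right. Take $p+q=c$. The subsheaf supported on $Y_I$ has one summand of rank one for each $g$ with support $I$ and $\age(g^{-1})=p$. This is (3).
\end{proof}

\step{4}{the global action}
Let $k\ne n$. Then $A^k=\bigoplus_IP_I^k\otimes M_I$, where $|I|<n$ and $P_I^k$ consists of the $f\beta^m$ with $2m+|I|=k$. By Lemma \ref{lem:Psi},
$$L^mA^k=\bigoplus_{|I|\le k-2m}P_I^k\otimes M_I,\qquad\gr_L^mA^k=\bigoplus_{|I|=k-2m}H^m(Y,\Lcal_I^m)\otimes M_I,$$
and the leading term map is the identity on the factor $M_I$. Distinct $Y_I$ of the same dimension do not contain one another. So, by Lemma \ref{lem:local}, $\theta_t$ acts on these summands of $\gr_L^m$ by $t^m\otimes\theta_I(t)$.

Since $\theta_t$ preserves $L$, it preserves the increasing filtration by $|I|$ on both $A^k$ and $A^{2n-k}$. It multiplies the perfect pairing $b$ between them by $t^n$, and distinct sets $I$ are orthogonal for $b$. So it also preserves the decreasing filtration by $|I|$. We conclude that
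\begin{equation}\label{eq:global}
\theta_t=t^m\otimes\textstyle\bigotimes_K\theta_K(t)\quad\text{on }P_I^k\otimes M_I,\qquad k=2m+|I|\neq n.
\end{equation}

\step{5}{the conjugation}
Let $\sigma_K(t)$ act on $\xi_g\in M_K$ by $t^{\age(g^{-1})}$. Then $\sigma_t$ is given by \eqref{eq:global} with $\sigma_K$ in place of $\theta_K$.

Suppose that $K$ is a block of a set $I$ with $P_I^k\otimes M_I\ne0$ for some $k\ne n$. The pairing between $P_I^k\otimes M_I$ and $P_I^{2n-k}\otimes M_I$ is the tensor product of a nonzero pairing on the first factors with the forms attached to the blocks. Since $\theta_t$ multiplies it by a scalar, \eqref{eq:global} shows that $\theta_K(t)$ multiplies $b_K$ by a scalar. By Lemma \ref{lem:local}, $\theta_K$ and $\sigma_K$ have the same weights. Taking determinants shows that the scalar is $t^{|K|}$, as it is for $\sigma_K$.

Thus $\theta_K$ and $\sigma_K$ define two gradings of $M_K$ with the same dimensions, and in both the form $b_K$ pairs the weight $p$ with the weight $|K|-p$. So there is an isometry $u_K$ with $u_K\sigma_Ku_K^{-1}=\theta_K$. If $|K|=2$ both actions are scalar, and we take $u_K=1$. For all remaining blocks we also take $u_K=1$.

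Let $u$ be the automorphism of Lemma \ref{lem:aut}, and put $\sigma'=u\sigma u^{-1}$. By \eqref{eq:global}, $\sigma'$ and $\theta$ agree on $A^k$ for $k\ne n$. Being ring automorphisms, they also agree on
$$D=\textstyle\sum_{0<k<n}A^kA^{n-k}\subset A^n.$$
They have the same weights on $A^n$, because $Z$ and $(W,G)$ have the same Hodge numbers \cite{CR,Ya}.

It follows that the identity of $D$ extends to an isometry $v$ of $(A^n,b)$ with $v\sigma'v^{-1}=\theta$. On the weight $n/2$, if it occurs, this is Witt's extension theorem. For a dual pair of weight spaces $E$ and $E^*$, meeting $D$ in $D_1$ and $D_2$, it holds because a diagram $D_1\hookrightarrow E\twoheadrightarrow D_2^*$ is determined up to isomorphism by the composite map and by $\dim E$.

Extend $v$ by the identity in the other degrees. It preserves $b$ and fixes $D$ pointwise, so it preserves $b(x_1x_2,x_3)$. Hence it is a ring automorphism, and $vu$ conjugates $\sigma$ to $\theta$. This proves Theorem \ref{thm:res}.\qed

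\section{An example}\label{sect:exa}
\begin{exa}
Let $W$ be the Fermat polynomial of degree $9$ in three triples of variables $\mathbf x,\mathbf y,\mathbf z$, so that $n=7$. Let $g$ and $h$ multiply $\mathbf x$ and $\mathbf y$, respectively, by $\exp(2\pi i/3)$, and let $G=\langle J,g,h\rangle$. The blocks are the three triples. The variety $Y$ is singular along three fourfolds, with transversal type $\frac13(1,1,1)$, and these meet pairwise in curves. Blowing them up in turn gives a projective crepant resolution $Z$.

For cubic forms $f,f'$ in $\mathbf z$, the classes $f\xi_g$ and $f'\xi_h$ are invariant and have bidegree $(2,1)$. Normalizing $\xi_{gh}=\xi_g\xi_h$, their product is $ff'\xi_{gh}$. The Jacobian ideal of $W_{gh}$ contains no sextic. So, by Theorem \ref{thm:res}, the group $H^1(Z,\wedge^2T_Z)$ contains two copies of the space of ternary cubics, and the wedge product between them, with values in $H^2(Z,\wedge^4T_Z)$, is multiplication of polynomials. None of these classes comes from the Jacobian ring of $W$.
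\end{exa}

\end{document}
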